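\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}

\title{Families with no perfect matchings, without shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Singhal's theorem on the largest family of $k$-subsets of $\{1,\dots,n\}$ with no perfect matching and no blocking set of size less than $b$, where $n$ is a large multiple of $k$. The proof uses only counting and Hall's marriage theorem. It works for every $k\ge 4$, where the original required $k\ge 100$ or $k\ge\max\{b+1,6\}$, and it shows that the optimal family is unique. We also correct the statement: for $b\ge 3$, the construction given in Singhal's preprint is not maximal, and $\Theta(n^{k-3})$ sets must be added to it for the theorem to hold.
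\end{abstract}

\section{Introduction}
Let $\mcF$ be a family of $k$-subsets of $[n]=\{1,\dots,n\}$, where $n=ks$. A \textit{matching} is a collection of pairwise disjoint sets. It \textit{covers} every subset of its union, and it is \textit{perfect} if it covers $[n]$. A set $B\subseteq[n]$ with $|B|\le s$ is a \textit{blocking set} of $\mcF$ if no matching of $|B|$ members of $\mcF$ covers it. A blocking set rules out a perfect matching, and Frankl asked what happens when small obstructions of this kind are forbidden.

\begin{question}[\cite{frankl}]
How large can $\mcF$ be if it has neither a perfect matching nor a blocking set of size less than $b$?
\end{question}

For $b=1$ the answer is $\binom{n-1}{k}$, by a theorem of Kleitman \cite{kleitman}. Frankl \cite{frankl} settled the case $b=2$ for large $s$, and Guo and Lu \cite{guo-lu} extended that result to almost perfect matchings. For general $b$, Frankl proposed a construction, which we give in two forms.

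\begin{example}\label{ex:opt}
Let $n$ be large. Take disjoint $(k-1)$-sets $E_1,\dots,E_{b-1}\subseteq[b+1,n]$, and put $A_i=\{i\}\cup E_i$. Let $\mcE^*(k,n,b)$ consist of the $k$-sets $F$ whose least element $i$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $i>b$;
\item[(b)] $i\le b$ and $F$ meets $E_1\cup\dots\cup E_{i-1}$;
\item[(c)] $i<b$ and $F=A_i$.
\end{enumerate}
Let $\mcE(k,n,b)$ consist of those members of $\mcE^*(k,n,b)$ which have at most one element in $[b]$.

In neither family does a matching cover $[b]$. Indeed, if such a matching contains $A_1,\dots,A_{i-1}$ for some $i\le b$, then its member containing $i$ has least element $i$ and fails (a) and (b). Hence $i<b$ and this member is $A_i$. By induction we reach a contradiction at $i=b$.

Neither family has a blocking set $X$ with $|X|<b$. To see this, choose $j\in[b]\setminus X$, and take the sets $A_i$ for $i<j$ and $\{i\}\cup E_{i-1}$ for $j<i\le b$. Using sets of type (a), extend them to a matching which misses only $j$ and $k-1$ other elements outside $X$. Some $|X|$ members of this matching cover $X$.
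\end{example}

The main theorem of Singhal \cite{singhal} states that the answer to Frankl's question is $|\mcE(k,n,b)|$ for large $s$, provided that $k\ge100$ or $k\ge\max\{b+1,6\}$. \emph{For $b\ge3$ this statement needs a correction.}\footnote{We refer throughout to the arXiv version of \cite{singhal}, from which we also take the definition of $\mcE(k,n,b)$. We have not compared that definition with the ones in the journal version or in \cite{frankl}.} When $b\le2$ the two families of Example~\ref{ex:opt} coincide. But when $b,k\ge3$, the family $\mcE^*(k,n,b)$ has $\Theta(n^{k-3})$ further members, so it is a counterexample. Concretely, a set consisting of $2$, $3$ and $k-2$ elements of $E_1$ can be added to $\mcE(k,n,b)$ without creating a perfect matching, because it meets $A_1$, the only member containing $1$. The last step of the deduction in \cite{singhal} relies on the assertion that no set can be added.

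We prove the theorem with this necessary correction, and for all $k\ge4$.

\begin{thm}\label{thm:main}
For $k\ge4$ and $b\ge1$ there is an $s_0(k,b)$ with the following property. Let $n=ks$ with $s\ge s_0(k,b)$, and let $\mcF$ be a family of $k$-subsets of $[n]$ with no perfect matching and no blocking set of size less than $b$. Then
\[|\mcF|\le|\mcE^*(k,n,b)|.\]
More precisely, if $|\mcF|\ge|\mcE(k,n,b)|$, then $\mcF\subseteq\mcE^*(k,n,b)$ after a permutation of $[n]$.
\end{thm}

Thus $\mcE^*(k,n,b)$ is the unique optimal family up to permutation, and the bound $|\mcF|\le|\mcE(k,n,b)|$ stated in \cite{singhal} holds unless $\mcF$ lies in a copy of $\mcE^*(k,n,b)$.

The outline of the proof is Singhal's: find a blocking set $B$ of size $b$, encode most of the sets meeting $B$ by a graph, and show that this graph has at most $(k-1)\binom b2$ edges. The use of a Hall-type obstruction, and of what he calls lonely vertices, also comes from \cite{singhal}. There are two simplifications. First, we find $B$ in Section~\ref{sec:sizeb} among the vertices of low degree, and in Section~\ref{sec:red} we read the graph directly from $\mcF$. This removes shifting, the induction on $b$, and the appeal to Kleitman's theorem. Second, the longest part of \cite{singhal} bounds the number of edges by fixing one matching which covers all but one vertex of $B$, deleting its members, and estimating the edges lost. We instead build $B$ up from the empty set, using the fact that \emph{every} proper subset of $B$ can be covered. A single inequality, proved in Section~\ref{sec:graph}, then gives both the bound and the structure of $\mcF$.

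\section{Definitions and preliminary observations}
Elements of $[n]$ are called \textit{vertices}, and a $k$-set is \textit{missing} from a family if it is not a member. We write $e(G)$ for the number of edges of a graph $G$, regard edges as $2$-sets, and write $G[V]$ for the subgraph induced on $V$. In asymptotic notation $k$ and $b$ are fixed, and $n$ is always assumed to be large in terms of them.

The only result we use without proof is Hall's theorem \cite{hall}: if $X$ and $Y$ are disjoint sets of vertices in a graph, then either $X$ can be matched into $Y$, or some nonempty $S\subseteq X$ has fewer than $|S|$ neighbors in $Y$.

\subsection{Size of $\mcE(k,n,b)$}
There are $(k-1)\binom b2$ pairs $\{i,x\}$ with $i\in[b]$ and $x\in E_1\cup\dots\cup E_{i-1}$. Adding to such a pair any $k-2$ vertices outside $[b]\cup E_1\cup\dots\cup E_{b-1}$ gives a member of $\mcE(k,n,b)$, and these members are distinct. Counting the sets of type (a) as well, we get
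\begin{equation}\label{eq:size}
|\mcE(k,n,b)|\ge\binom{n-b}{k}+(k-1)\binom b2\binom{n-bk}{k-2}.
\end{equation}

\subsection{Large degrees force a perfect matching}
The next lemma is a version of a theorem of Daykin and H\"aggkvist \cite{daykin-haggkvist}. We include the standard exchange argument.

\begin{lemma}\label{lem:degree}
Let $\mcH$ be a family of $k$-subsets of a set of $kt$ vertices, where $t\ge k$. If every vertex lies in fewer than $k^{k-2}\binom{t-1}{k-1}$ missing sets, then $\mcH$ has a perfect matching.
\end{lemma}
\begin{proof}
Partition the vertices into $k$-sets so that as many parts as possible belong to $\mcH$, and suppose that some part $\{x_1,\dots,x_k\}$ is missing. Choose $k-1$ other parts uniformly at random, and order each of them uniformly and independently. Let $T_i$ consist of $x_i$ and the $i$th vertex of each chosen part. Then $T_i$ is uniformly distributed over $k^{k-1}\binom{t-1}{k-1}$ sets containing $x_i$, so it is missing with probability less than $1/k$. For some choice, therefore, all of $T_1,\dots,T_k$ belong to $\mcH$. Using them in place of the $k$ old parts improves the partition, a contradiction.
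\end{proof}

\section{$\mcF$ has a blocking set of size $b$}\label{sec:sizeb}
It suffices to prove the last assertion of Theorem~\ref{thm:main}. So from now on, $\mcF$ satisfies the hypotheses of the theorem and $|\mcF|\ge|\mcE(k,n,b)|$.

A \textit{cover} of a set $I$ is a matching in $\mcF$ which covers $I$ and all of whose members meet $I$. It has at most $|I|$ members. Any matching in $\mcF$ which covers $I$ contains a cover of $I$, and the empty matching is a cover of $\emptyset$.

\begin{lemma}\label{lem:B}
There is a set $B$ of size $b$ which has no cover, but all of whose proper subsets do. Moreover, there is a collection $P$ of $O(1)$ pairs, each meeting $B$, such that every member of $\mcF$ which meets $B$ contains a pair from $P$.
\end{lemma}
\begin{proof}
By \eqref{eq:size}, at most $\binom nk-\binom{n-b}{k}\le b\binom{n}{k-1}$ sets are missing from $\mcF$. Let $L$ be the set of vertices lying in at least $\frac1{2k}\binom{n}{k-1}$ missing sets. By double counting, $|L|\le2k^2b$. A cover of $L$ would leave $kt=n-O(1)$ vertices uncovered, none of them in $L$. Since
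\[k^{k-2}\binom{t-1}{k-1}=\left(\frac1k+o(1)\right)\binom{n}{k-1},\]
Lemma~\ref{lem:degree} would extend it to a perfect matching. Hence $L$ has no cover.

Let $B$ be a minimal subset of $L$ with no cover. It is a blocking set, so $|B|\ge b$. For each $v\in B$, fix a cover of $B\setminus\{v\}$, and let $W_v$ be its union. As $B$ has no cover, $v\notin W_v$, and every member of $\mcF$ containing $v$ meets $W_v$. So we may take $P=\{\{v,w\}:v\in B,\ w\in W_v\}$. Finally,
\[\binom{n-b}{k}\le|\mcF|\le\binom{n-|B|}{k}+|P|\binom{n}{k-2}.\]
This forces $|B|\le b$, because $\binom{n-b}{k}-\binom{n-b-1}{k}$ has order $n^{k-1}$.
\end{proof}

\section{Reduction to a graph inequality}\label{sec:red}
Let $G$ be the graph on $[n]$ whose edges are the pairs in $P$ that lie in more than $bkn^{k-3}$ members of $\mcF$. By Lemma~\ref{lem:B},
\[|\mcF|\le\binom{n-b}{k}+e(G)\binom{n}{k-2}+O(n^{k-3}).\]
Since $e(G)$ is an integer and $n$ is large, comparison with \eqref{eq:size} gives
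\begin{equation}\label{eq:many}
e(G)\ge(k-1)\binom b2.
\end{equation}
Edges of $G$ can stand in for members of $\mcF$, as kernels do in the delta-system method \cite{deza-erdos-frankl}.

\begin{lemma}\label{lem:mixed}
No matching made up of members of $\mcF$ and edges of $G$ covers $B$.
\end{lemma}
\begin{proof}
Suppose that one does. Discard its members which miss $B$, so that at most $b$ remain. If one of these is an edge $e$, then the others cover fewer than $bk$ vertices, and at most $bkn^{k-3}$ sets of size $k$ contain both $e$ and one of those vertices. So we can replace $e$ by a member of $\mcF$ which contains $e$ and is disjoint from the others. Doing this for each edge in turn produces a cover of $B$, a contradiction.
\end{proof}

For $I\subseteq B$, define
\[V_I=I\cup([n]\setminus B),\qquad f(I)=e(G[V_I])-(k-1)\binom{|I|}{2}.\]
Every edge meets $B$, so $f(\emptyset)=0$, while \eqref{eq:many} says that $f(B)\ge0$.

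Given a cover $M$ of $I$, call a vertex of $I$ \textit{lonely} if the member of $M$ containing it has no other vertex in $B$. Let $U(I,M)$ be the set of vertices of $V_I$ which are covered by $M$ and are not lonely.

\begin{prop}\label{prop:graph}
Let $I\subsetneq B$, and let $M$ be a cover of $I$. Then there is a nonempty set $S\subseteq B\setminus I$ such that
\[f(I\cup S)\le f(I),\]
and such that equality implies both of the following:
\begin{enumerate}
\item[(i)] each member of $M$ has exactly one vertex in $I$;
\item[(ii)] $S$ consists of one vertex, whose set of neighbors in $V_I$ is exactly $U(I,M)$.
\end{enumerate}
\end{prop}

We postpone the proof to Section~\ref{sec:graph} and deduce the theorem now.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every proper subset of $B$ has a cover. So, starting from any $I\subseteq B$, we can apply Proposition~\ref{prop:graph} repeatedly until we reach $B$. This shows that
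\begin{equation}\label{eq:nonneg}
f(I)\ge f(B)\ge0\qquad\text{for all }I\subseteq B.
\end{equation}
Call $I$ \textit{tight} if $f(I)=0$, and consider a tight set $I\ne B$. By \eqref{eq:nonneg}, equality holds in Proposition~\ref{prop:graph} for every cover $M$ of $I$. In particular, $I\cup\{v\}$ is tight for some $v\in B\setminus I$. This $v$ is unique: two such vertices $v,w$ would each have $(k-1)|I|$ neighbors in $V_I$, and allowing for an edge between them we would get
\[f(I\cup\{v,w\})\le2(k-1)|I|+1-(k-1)(2|I|+1)=2-k<0.\]
It now follows from (ii) that \emph{$U(I,M)$ is the same for all covers $M$ of $I$.}

Since $\emptyset$ is tight, we can add one vertex at a time, and label the vertices so that $B=[b]$ and $[i]$ is tight for every $i\le b$. Take a cover of $[b-1]$. It does not cover $b$, so by (i) it consists of sets $A_i=\{i\}\cup E_i$ for $i<b$, where $E_1,\dots,E_{b-1}$ are disjoint $(k-1)$-subsets of $[b+1,n]$. We claim that $\mcF$ lies in the family $\mcE^*(k,n,b)$ built from these sets.

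Let $F\in\mcF$ have least element $i$, and suppose that $F$ satisfies neither (a) nor (b) of Example~\ref{ex:opt}. Then $i\le b$, and $M=\{A_1,\dots,A_{i-1},F\}$ is a cover of $[i]$. As $[b]$ has no cover, $i<b$. Since $[i]$ is tight,
\[U([i],M)=U([i],\{A_1,\dots,A_i\})=E_1\cup\dots\cup E_i.\]
Thus $M$ covers $E_i$. The sets $A_1,\dots,A_{i-1}$ miss $E_i$, so $E_i\subseteq F$. Hence $F=A_i$, which is (c).
\end{proof}

\section{Proof of the graph inequality}\label{sec:graph}
\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Write $U=U(I,M)$. A member of $M$ with exactly one vertex in $I$ contributes at most $k-1$ vertices to $U$, because it contains either a lonely vertex or a vertex of $B\setminus I$. A member with $t\ge2$ vertices in $I$ contributes at most $k<(k-1)t$. Therefore
\begin{equation}\label{eq:U}
|U|\le(k-1)|I|,\quad\text{and equality implies (i).}
\end{equation}

Next we try to extend $M$ so as to cover $B$. Take a maximal matching $M_1$ of edges of $G$ among the vertices of $B$ not covered by $M$. Let $X\subseteq B\setminus I$ be the set of vertices of $B$ covered by neither $M$ nor $M_1$. By maximality, $X$ contains no edge of $G$.

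Suppose that $G$ has a matching $M_2$ of $X$ into $V_I\setminus U$. An edge of $M_2$ is disjoint from all edges of $M_1$, and it can meet a member of $M$ only in a lonely vertex. Delete from $M\cup M_1\cup M_2$ every member of $M$ which is met in this way. What remains is a matching. It still covers $B$, since each deleted member had just one vertex in $B$, and $M_2$ covers that vertex. This contradicts Lemma~\ref{lem:mixed}.

By Hall's theorem, some $S\subseteq X$ of size $d\ge1$ has at most $d-1$ neighbors in $V_I\setminus U$. As $S$ contains no edge, $G[V_{I\cup S}]$ has at most $d(|U|+d-1)$ more edges than $G[V_I]$. Hence
\begin{align*}
f(I\cup S)-f(I)&\le d(|U|+d-1)-(k-1)\left(d|I|+\binom d2\right)\\
&=d\big(|U|-(k-1)|I|\big)-(k-3)\binom d2\;\le\;0.
\end{align*}
If $f(I\cup S)=f(I)$, then equality holds in \eqref{eq:U}, which gives (i). Also $d=1$, because $k\ge4$. The single vertex of $S$ then has exactly $|U|$ neighbors in $V_I$ and none in $V_I\setminus U$, which gives (ii).
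\end{proof}

\section{Concluding remarks}
We used $k\ge4$, rather than $k\ge3$, only to conclude that $d=1$ in the equality case. For $k=3$ the argument still gives $f(B)\le f(\emptyset)=0$, so the answer to Frankl's question is $\binom{n-b}{3}+b(b-1)n+O(1)$.

The correction to the construction also matters for $k=3$. Singhal \cite{singhal} conjectured that the optimum in that case is attained by a different family $\mcE'(3,n,b)$, which has $(b^3-7b+6)/6$ more members than $\mcE(3,n,b)$. However, $\mcE^*(3,n,b)$ has $\sum_{i=1}^b2(i-1)(b-i)=2\binom b3$ more members than $\mcE(3,n,b)$, so
\[|\mcE^*(3,n,b)|-|\mcE'(3,n,b)|=\binom{b-1}{3}.\]
That conjecture therefore fails for $b\ge4$. We expect the bound $|\mcF|\le|\mcE^*(k,n,b)|$ to hold for $k=3$ as well, but we do not prove this here.

\end{document}
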